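\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Combinatorial lower bounds for sets with no unique sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $A$ of an abelian group has {\em no unique sum} if every element of $A+A$ is the sum of at least two different unordered pairs from $A$. How small such a set can be in $\Z/p\Z$ is a well-known question in additive combinatorics. Bedert constructed examples of size $O(\log^2 p)$.

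We prove that every such set has size $\Omega\big((\log p/\log\log\log p)^2\big)$, which determines the answer up to a factor $O\big((\log\log\log p)^2\big)$. The same bound holds in every finite abelian group whose order has least prime factor $p$. The proof is elementary. It views $A$ as a $3$-query local correction scheme and has parallels with the combinatorial method of Bhattacharyya, Chandran and Ghoshal for $3$-query locally decodable codes.
\end{abstract}

\section{Introduction}

In a finite set of integers, twice the largest element cannot be written as a sum of two elements in any other way. Modulo a prime there is no largest element, and it can happen that every sum has a second representation.

\begin{definition}\label{def:nus}
A finite subset $A$ of an abelian group, with $|A|\ge 2$, has {\em no unique sum} if for all $a,b\in A$, not necessarily distinct, there are $c,d\in A$ with $a+b=c+d$ and $\{c,d\}\neq\{a,b\}$. For an odd prime $p$, let $m(p)$ be the least size of such a set in $\Z/p\Z$.
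\end{definition}

Questions of this kind go back to Straus \cite{Str76} and to Browkin, Divi\v{s} and Schinzel \cite{BDS76}. The analogous quantity for differences has order $\log p$. The question for sums has been much harder, and it is Problem 27 on Green's list \cite{Gre}.

\begin{question}\label{q:main}
How large is $m(p)$?
\end{question}

For a long time, the known bounds were $\Omega(\log p)$ and $O(\sqrt p)$. Bedert \cite{Bed24} improved both. He showed that $m(p)/\log p\to\infty$, and he constructed sets with no unique sum of size $O(\log^2 p)$. The strongest lower bound we are aware of is $m(p)=\Omega\big((\log p/\log\log p)^2\big)$, from a recent preprint of Hou and Yang \cite{HY26}.\footnote{We quote this preprint from memory and have not been able to check it again. As we recall, it eliminates variables using a shared random sample and forests of bounded diameter. Our Claims \ref{cl:sample} and \ref{cl:slow} follow that approach, and we claim no novelty for them. Nothing below depends on the preprint.}

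We replace the double logarithm in this bound by a triple logarithm.

\begin{theorem}\label{thm:main}
There are absolute constants $c_0>0$ and $p_0$ with the following property. Let $G$ be a finite abelian group, and suppose that the least prime $p$ dividing $|G|$ is at least $p_0$. If $A\subseteq G$ has no unique sum, then
\[
|A|\ \ge\ c_0\left(\frac{\log p}{\log\log\log p}\right)^2 .
\]
\end{theorem}

Every such $G$ contains a copy of $\Z/p\Z$. Bedert's construction therefore shows that Theorem \ref{thm:main} is tight up to a factor $O\big((\log\log\log p)^2\big)$ for every $G$. We fall short of a complete answer to Open Question \ref{q:main} by this factor.

\subsection{Proof Overview}

Let $n=|A|$. We show that $\log p=O(\sqrt n\log\log n)$.

We first recall the classical argument for $\log p=O(n)$; see also \cite{BLR98}. If $p>20^n$, the pigeonhole principle gives a nonzero multiplier that moves every point of $A\subseteq\Z/p\Z$ to within $p/20$ of zero. Then $A$ behaves like a set of integers, so it has a unique sum. In general, forcing one point to within $p/q$ of zero uses up $\log q$ of a total budget of $\log p$. We call such a point a {\em pivot}. The aim is to make all of $A$ small with only about $\sqrt n$ pivots.

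This is where local decoding enters. For a fixed $a$, every $b\in A$ supplies an identity $a=c+d-b$, so $a$ can be recovered from three points in many ways. Bhattacharyya, Chandran and Ghoshal \cite{BCG20} gave a combinatorial proof of the nearly quadratic lower bound for strong $3$-query locally decodable codes, using two devices. First, they pass to a graph on ordered {\em pairs} of vertices, in which a cancellation among four vertices becomes a single edge. Second, they grow trees in this graph, always extending by an edge whose colours have not been used on the way. Fresh edges are plentiful because each colour occurs only a few times at a vertex.

Both devices have loose analogues here. The relation $a+b=c+d$ is an edge between the pairs $(a,c)$ and $(d,b)$: if $b$ and $d$ are small, then $a$ is close to $c$. Suppose that $A$ has been divided into $M$ parts of small diameter. Then $O(\sqrt M)$ pivots bring a constant fraction of the parts close to other parts, and we can merge them. This {\em slow round} reduces $M$ by a constant factor and multiplies the diameters by a constant. After $O(\log n)$ slow rounds few parts are left. However, the first $\sqrt n$ pivots must have precision $n^{-O(1)}$ to survive all these rounds, so this only gives $\log p=O(\sqrt n\log n)$.

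The new ingredient is a {\em fast round}. It also multiplies the diameters by a constant, but it reduces $M$ by a power of $\min\{n/M,\,M/\sqrt n\}$. For each piece of $A$ we grow a list of nearby parts, always extending by a part that is not yet on the list. Once the lists are long, a sparse set of parts meets many of them, and these parts serve as the new centres. Unlike in \cite{BCG20}, fresh extensions can run out, because the relations at one piece may pass through a small set of points. In that case we make the whole small set into pivots of very high precision. This lets us merge many pieces {\em without using the earlier, less precise pivots at all}. To keep the two kinds of error apart, each fast round builds a second partition from scratch, and only the precise pivots control its diameters. The imprecise errors enter just once, when a piece is attached to a centre.

Altogether we need $O(\log\log n)$ rounds. Hence $O(\sqrt n)$ pivots cost $O(\log\log n)$ each, and the precise pivots are so few that their cost is negligible. Proving $m(p)=\Omega(\log^2p)$ in this way would require a bounded average cost per pivot, which we do not know how to achieve.

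\section{Preliminaries}

From now on, $G$ is a finite abelian group, $p$ is the least prime dividing $|G|$, and $A\subseteq G$ is a set of size $n$ with no unique sum. Logarithms are natural. A {\em character} is a homomorphism $\chi:G\to\R/\Z$, and $\|\cdot\|$ denotes the distance to $0$ in $\R/\Z$.

\paragraph*{Pivots.} A {\em pivot} is a pair $(t,q)$, where $t\in A$ and $q$ is a positive integer. Its {\em precision} is $1/q$ and its {\em cost} is $\log q$. During the proof we maintain a growing list of pivots, which is {\em affordable} if its total cost is less than $\log p$. Let $B$ be the set of characters $\chi$ with $\|\chi(t)\|\le 1/q$ for every pivot $(t,q)$ on the current list, and put
\[
|x|=\max_{\chi\in B}\|\chi(x)\|\qquad (x\in G).
\]
Then $|{-x}|=|x|$ and $|x+y|\le|x|+|y|$. Adding a pivot can only decrease $|x|$, so every upper bound that we establish remains valid later.

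The {\em diameter} of a nonempty set $P$ is $\max_{x,y\in P}|x-y|$. The {\em width} of a partition of $A$ is the largest diameter of a part. Sets $P$ and $Q$ are {\em $\sigma$-close} if $|x-y|\le\sigma$ for some $x\in P$ and $y\in Q$. To {\em pin} $P$ with precision $1/q$ is to add a pivot $(t,q)$ for one point $t\in P$. If $P$ has diameter at most $\rho$, then afterwards $|x|\le\rho+1/q$ for all $x\in P$.

Our first claim is the standard rectification argument. It is the only place where we use the hypotheses on $G$ and $A$.

\begin{claim}\label{cl:escape}
Suppose that the list of pivots is affordable. Let $P,Q\subseteq A$ be nonempty sets of diameter at most $1/10$. Then there are $a\in P$, $b\in Q$ and $c,d\in A$ such that $a+b=c+d$ and neither $(c,d)$ nor $(d,c)$ lies in $P\times Q$. In particular, $A$ has diameter greater than $1/10$.
\end{claim}

\begin{proof}
For each pivot $(t,q)$, divide $\R/\Z$ into $q$ equal arcs and classify the characters by the arc containing $\chi(t)$. There are fewer than $p$ classes in total, so some class contains more than $|G|/p$ characters. Subtracting one member of this class from all its members shows that $B$ contains more than $|G|/p$ characters. If $x\ne0$, the characters vanishing at $x$ form a proper subgroup of the dual group, so there are at most $|G|/p$ of them. Hence $\chi(x)\neq0$ for some $\chi\in B$.

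Fix $x_0\in P$. For $x\in P$, let $\varphi(x)\in[-1/10,1/10]^B$ be the lift of $(\chi(x-x_0))_{\chi\in B}$. Define $\psi$ on $Q$ in the same way. By the previous paragraph, both maps are injective. Order $\R^B$ lexicographically, and let $a\in P$ and $b\in Q$ maximize $\varphi$ and $\psi$ respectively.

Suppose that $a+b=x+y$ with $x\in P$ and $y\in Q$. The coordinates of $\varphi(a)+\psi(b)-\varphi(x)-\psi(y)$ are integers of absolute value at most $2/5$, so they are zero. Maximality then forces $x=a$ and $y=b$. Thus the second representation $c+d$ given by Definition \ref{def:nus} has the required property. For $P=Q=A$ this property is impossible, which proves the last assertion.
\end{proof}

We call $a+b=c+d$ an {\em escaping relation} for $\{P,Q\}$. Next we record how to merge parts that are close.

\begin{claim}\label{cl:merge}
Let $\cP$ be a partition of $A$ of width at most $\rho$, and let $\cW\subseteq\cP$. Suppose that at least $h$ members of $\cW$ are $\sigma$-close to some other part of $\cP$. Then there is a coarser partition of width at most $3\rho+2\sigma$ in which at most $|\cW|-h/2$ parts are unions of members of $\cW$.
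\end{claim}

\begin{proof}
Join two parts of $\cP$ if they are $\sigma$-close, and take a minimal set of edges covering all the non-isolated parts. By minimality, each of these edges has an end lying in no other one, so they form vertex-disjoint stars. Merge the parts in each star. Each merged set has diameter at most $3\rho+2\sigma$.

Let $h'\ge h$ be the number of non-isolated members of $\cW$. Every star has at least two vertices, so at most $h'/2$ stars lie entirely in $\cW$. The number of parts in question is therefore at most $(|\cW|-h')+h'/2$.
\end{proof}

\paragraph*{Choosing the pivots.} Let $F$ be an edge-coloured graph; the colouring need not be proper. Given a set $S$ of vertices and a set $T$ of colours, call a vertex $x$ {\em served} if there is an edge $xy$ with $y\in S$ whose colour is in $T$.

\begin{claim}\label{cl:sample}
Suppose that $F$ has $w\geq 1$ vertices and at least $w^2/4$ edges, and that its colours come from a set of size $M$. Then there are $S$ and $T$ with $|S|+|T|\le544\sqrt M$ for which at least $w/136$ vertices are served.
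\end{claim}

\begin{proof}
Let $r=\lceil\sqrt M\rceil$, so that $r\le M$ and $r\le2\sqrt M$. A colour is {\em heavy at $x$} if more than $w/r$ edges at $x$ have this colour, and {\em light at $x$} otherwise. Fewer than $r$ colours are heavy at any vertex. If some $x$ has at least $w/8$ edges whose colours are heavy at $x$, let $S=\{x\}$ and let $T$ consist of these colours. The other ends of those edges are then served, and we are done.

Assume that there is no such $x$. The degrees sum to at least $w^2/2$, so at least $w/4$ vertices have degree at least $w/4$. Each of these vertices has at least $w/8$ edges whose colours are light at it. In particular, $w/r\ge1$. Put each vertex in $S$ with probability $r/w$ and each colour in $T$ with probability $r/M$, all independently.

Fix one of these vertices $x$. Let $Y$ count the edges $xy$ for which $y\in S$ and the colour is light at $x$ and lies in $T$. Then
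\[
\nu:=\E Y\ge\frac w8\cdot\frac rw\cdot\frac rM\ge\frac18 .
\]
In $\E Y^2$, the diagonal terms contribute $\nu$. Pairs of edges with different colours contribute at most $\nu^2$. Pairs of distinct edges with the same colour contribute at most $\nu\cdot(w/r)\cdot(r/w)=\nu$. By Cauchy--Schwarz,
\[
\Pr[Y>0]\ge\frac{\nu^2}{2\nu+\nu^2}\ge\frac1{17}.
\]
So the number $s$ of served vertices satisfies $\E s\ge w/68$. Since $\E(|S|+|T|)=2r$, some outcome has
\[
\frac sw-\frac{|S|+|T|}{272\,r}\ge\frac1{136}.
\]
As $s\le w$, this outcome has both $s\ge w/136$ and $|S|+|T|\le272r$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Assume first that $n\ge n_0$, where $n_0$ is a sufficiently large absolute constant. Put
\[
L=\log n,\qquad R=\lceil 11000\log L\rceil,\qquad \delta=\frac1{100\cdot11^R},\qquad \eta=n^{-300}.
\]
Note that $\delta\ge1/n$, because $n$ is large. A pivot is {\em coarse} if its precision is $\delta$, and {\em fine} if its precision is $\eta$. A coarse pivot costs $O(\log L)$ and a fine pivot costs $300L$.

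The next two claims describe the two kinds of round. In each, we assume that the list remains affordable after the stated number of pivots is added. We will check this when we put the rounds together.

\begin{claim}[Slow round]\label{cl:slow}
Let $\cQ$ be a partition of $A$ with $M\ge2$ parts and width at most $\rho$, where $\delta\le\rho\le1/10$. After adding at most $544\sqrt M$ coarse pivots, we can find a partition with at most $(1-1/272)M$ parts and width at most $11\rho$.
\end{claim}

\begin{proof}
For each unordered pair $\{P,Q\}$ of distinct parts, fix an escaping relation $a+b=c+d$. If one of $c,d$ lies outside $P\cup Q$, name them so that $c$ does. Colour the pair by the part containing $d$. This colours the complete graph on $\cQ$ with at most $M$ colours. Apply Claim \ref{cl:sample}, and pin every part in $S\cup T$ with precision $\delta$.

Let $P$ be served through the edge $\{P,Q\}$, with $a\in P$ and $b\in Q$. Both $Q$ and the part containing $d$ have been pinned. Hence
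\[
|a-c|=|d-b|\le2(\rho+\delta)\le4\rho .
\]
If $c\notin P\cup Q$, this shows that $P$ is $4\rho$-close to another part. Otherwise $c,d\in P\cup Q$, and they lie in the same part because the relation is escaping. If they lie in $P$, then $|b-d|=|c-a|\le\rho$. If they lie in $Q$, then $|a-c|=|d-b|\le\rho$. Either way, $P$ is $\rho$-close to $Q$.

Thus at least $M/136$ parts are $4\rho$-close to another part. Now apply Claim \ref{cl:merge} with $\cW=\cQ$.
\end{proof}

\begin{claim}[Fast round]\label{cl:fast}
Let $\cQ$ be a partition of $A$ with $M$ parts and width at most $\rho$, where $\rho\ge1/n$. Let $g\ge1$ be a real number and let $m\ge1$ be an integer. After adding at most $128L\,(g+1+150000\,m\sqrt M)$ fine pivots, we can find a partition of width at most $11\rho$ whose number of parts is at most
\[
\frac{nm}{g}+1024L\,\frac Mm+12 .
\]
\end{claim}

\begin{proof}
The partition $\cQ$ stays fixed throughout. Call a part of $\cQ$ {\em large} if it has more than $g/m$ points. We maintain a family $\cZ\subseteq\cQ$ of {\em centres}. Initially it consists of the large parts, of which there are at most $nm/g$.

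We also maintain a second partition $\cP$ of $A$, whose parts we call {\em pieces}, and an upper bound $\theta$ on its width. Initially the pieces are singletons and $\theta=\eta$. A piece is {\em anchored} if it is $4\rho$-close to a centre, and {\em active} otherwise. An anchored piece stays anchored when we add pivots or centres, and any union containing it is also anchored.

As long as the number $w$ of active pieces is at least $12$, we perform a step with the following properties.
\begin{itemize}
\item[(a)] It reduces the number of active pieces to at most $(1-1/128)w$.
\item[(b)] It multiplies $\theta$ by $1$ or by $9$.
\item[(c)] It adds at most $g+1+150000\,m\sqrt M$ fine pivots and at most $8M/m$ centres.
\end{itemize}
By (a), there are at most $128L$ steps. So by (b), at all times
\begin{equation}\label{eq:theta}
\eta\le\theta\le9^{128L}\eta\le n^{282}\eta\le 1/n\le\rho .
\end{equation}
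In particular, Claim \ref{cl:escape} applies to any two pieces. There are three cases for a step.

\paragraph*{Case 1: at least $w/2$ active pieces are $\theta$-close to another piece.}
Apply Claim \ref{cl:merge} to $\cP$, with $\cW$ the family of active pieces and $\sigma=\theta$. The new width is at most $9\theta$. A new piece can be active only if it is a union of old active pieces, so at most $3w/4$ are active.

If Case 1 does not hold, let $\cW_0$ be the family of active pieces that are not $\theta$-close to any other piece. Put $w_0=|\cW_0|\ge w/2$. For each unordered pair $\{P,Q\}$ of distinct members of $\cW_0$, fix an escaping relation $a+b=c+d$, and write $c(P,Q)=c$ and $d(P,Q)=d$. We have
\begin{equation}\label{eq:outside}
c(P,Q),\ d(P,Q)\notin P\cup Q .
\end{equation}
Indeed, suppose that $a\in P$, $b\in Q$ and $c\in P$. Then $d\notin Q$, since the relation is escaping. But $|b-d|=|c-a|\le\theta$, so $Q$ is $\theta$-close to another piece, a contradiction. The other three possibilities are symmetric.

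\paragraph*{Case 2: the relations at some piece are concentrated.}
By this we mean that there are $P\in\cW_0$ and a set $X\subseteq A$ of at most $g$ points such that $c(P,Q)\in X$ for at least $w_0/32$ pieces $Q\in\cW_0\setminus\{P\}$.

Make every point of $X$ a fine pivot, and pin $P$ with precision $\eta$. For each such $Q$, the relation for $\{P,Q\}$, with $a\in P$ and $b\in Q$, gives
\[
|b-d|=|c-a|\le\eta+(\theta+\eta)\le3\theta .
\]
By \eqref{eq:outside}, $Q$ is therefore $3\theta$-close to another piece. Apply Claim \ref{cl:merge} as in Case 1, now with $\sigma=3\theta$. The new width is at most $9\theta$, and the number of active pieces drops by at least $w_0/64\ge w/128$.

\paragraph*{Case 3: neither of the previous cases holds.}
For each $P\in\cW_0$ we grow a list of distinct parts of $\cQ$, all of which are $4\rho$-close to $P$. The lists start empty. Call $P$ {\em finished} if its list contains a large part or has $m$ members. Let $X(P)\subseteq A$ be the union of the parts on the list of $P$. If $P$ is unfinished, then $X(P)$ has at most $g$ points.

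Suppose that the family $\cW'$ of unfinished pieces has size $w'\ge w_0/2$. Then $w'\ge3$. Call a pair $\{P,Q\}\subseteq\cW'$ of distinct pieces {\em fresh} if $c(P,Q)\notin X(P)\cup X(Q)$. Since Case 2 does not hold, at most $w'\cdot w_0/32\le(w')^2/16$ pairs fail to be fresh. The number of fresh pairs is therefore at least
\[
\binom{w'}2-\frac{(w')^2}{16}\ge\frac{(w')^2}4 .
\]
Colour each fresh pair $\{P,Q\}$ by the part of $\cQ$ containing $d(P,Q)$. Apply Claim \ref{cl:sample} to the graph of fresh pairs. Pin the pieces in $S$ and the parts in $T$, all with precision $\eta$. This adds at most $544\sqrt M$ fine pivots.

Let $P$ be served through the fresh pair $\{P,Q\}$, with $a\in P$ and $b\in Q$. By \eqref{eq:theta},
\[
|a-c|=|d-b|\le(\rho+\eta)+(\theta+\eta)\le4\rho .
\]
So the part of $\cQ$ containing $c$ is $4\rho$-close to $P$. By freshness, it is not yet on the list of $P$. We add one such part to the list of every served piece.

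This adds at least $w'/136\ge w_0/272$ entries to the lists, and the lists can hold at most $mw_0$ entries in total. So after at most $272m$ repetitions, more than half of the members of $\cW_0$ are finished. The number of pivots used is at most $272\cdot544\,m\sqrt M\le150000\,m\sqrt M$.

Now select each part of $\cQ$ independently with probability $1/m$, and add the selected parts to $\cZ$. The list of a finished piece then contains a centre with probability at least $1-(1-1/m)^m\ge1/2$. Let $s$ be the number of members of $\cW_0$ whose lists contain a centre, and let $z$ be the number of selected parts. Then $\E s\ge w_0/4$ and $\E z=M/m$, so some outcome has
\[
\frac s{w_0}-\frac{z}{8M/m}\ge\frac18 .
\]
As $s\le w_0$, this outcome adds at most $8M/m$ centres and anchors at least $w_0/8\ge w/16$ of the active pieces. The partition $\cP$ and the bound $\theta$ are unchanged.

\medskip
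Properties (a)--(c) thus hold in every case. When the process stops, fewer than $12$ pieces are active, and there are at most $nm/g+128L\cdot8M/m$ centres. Assign each anchored piece to one centre to which it is $4\rho$-close, and merge the pieces assigned to the same centre. Keep the active pieces as they are. Each merged set has diameter at most
\[
\theta+4\rho+\rho+4\rho+\theta\le11\rho .
\]
This is the required partition, and the bound on the number of pivots follows from (c).
\end{proof}

We now put the rounds together. Start with no pivots and with the partition of $A$ into singletons, for which we use the width bound $\rho=\delta$. Each round multiplies $\rho$ by $11$. We write $M$ for the current number of parts.

\paragraph*{Phase I.} Perform slow rounds until $M\le n/L^{20}$. This takes at most $5440\log L+1$ rounds. The number of coarse pivots used is at most
\[
544\sqrt n\,\sum_{i\ge0}(1-1/272)^{i/2}\le544^2\sqrt n .
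\]

\paragraph*{Phase II.} While $M>\sqrt n\,L^{20}$, perform a fast round with
\[
\mu=\min\Big\{\frac nM,\frac M{\sqrt n}\Big\},\qquad m=\lfloor\mu^{1/3}\rfloor,\qquad g=\frac{\sqrt n}{L^3}.
\]
At the start of the phase we have $M\le n/L^{20}$. We are about to see that $M$ decreases, so $\mu\ge L^{20}$ in every round. It follows that
\[
m\sqrt M\le\sqrt n\,(n/M)^{-1/6}\le g ,
\]
so the round uses $O(Lg)=O(\sqrt n/L^2)$ fine pivots. Using $\sqrt n\le M/\mu$, $L\le\mu^{1/20}$ and $m\ge\mu^{1/3}/2$, we also get
\[
\frac{nm}g=\sqrt n\,L^3m\le M\mu^{-31/60},\qquad 1024L\,\frac Mm\le2048\,M\mu^{-17/60}.
\]
Moreover $M\mu^{-1/4}\ge\sqrt n$. Since $n$ is large, so is $\mu$, and the round leaves at most $M\mu^{-1/4}$ parts.

While $M\ge n^{3/4}$, we have $\mu=n/M$, so each round multiplies $\log(n/M)$ by at least $5/4$. After that we have $\mu=M/\sqrt n$, so each round reduces $\log(M/\sqrt n)$ to at most $3/4$ of its value. Both logarithms lie between $1$ and $L$ at the start of every round. Hence the phase has at most $9\log L+2$ rounds, and it uses $O(\sqrt n\log L/L^2)$ fine pivots.

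\paragraph*{Phase III.} Perform slow rounds until $M\le\sqrt n$. As in Phase I, this takes at most $5440\log L+1$ rounds and $544^2\sqrt n$ coarse pivots. Finally, pin each remaining part with precision $\delta$.

\medskip
There are at most $R$ rounds in total. So $\delta\le\rho\le11^R\delta=1/100$ throughout, as Claims \ref{cl:slow} and \ref{cl:fast} require. The bounds above show that, at every stage, the total cost of the pivots is at most
\[
O(\sqrt n)\cdot O(\log L)+O\!\left(\frac{\sqrt n\log L}{L^2}\right)\cdot300L\ \le\ C\sqrt n\,\log L
\]
for an absolute constant $C$.

Suppose for contradiction that $\log p>C\sqrt n\log L$. Then the list of pivots is always affordable, so all three phases can be carried out. At the end, every $x\in A$ satisfies $|x|\le1/100+\delta\le1/50$. Thus $A$ has diameter at most $1/25$, which contradicts Claim \ref{cl:escape}. We conclude that
\begin{equation}\label{eq:final}
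\log p\le C\sqrt n\,\log\log n\qquad\text{whenever } n\ge n_0 .
\end{equation}

It remains to deduce the theorem. For any $n$, making every point of $A$ a pivot of precision $1/20$ gives $A$ diameter at most $1/10$. By Claim \ref{cl:escape} this list is not affordable, so $20^n\ge p$. Hence $n\ge n_0$ if $p_0$ is large enough, and \eqref{eq:final} applies. If $n>\log^2p$, there is nothing to prove. Otherwise $\log\log n\le\log(2\log\log p)\le2\log\log\log p$, and \eqref{eq:final} gives
\[
n\ge\frac1{4C^2}\left(\frac{\log p}{\log\log\log p}\right)^2 .
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{BCG20}

\bibitem[Bed24]{Bed24}
B.~Bedert.
\newblock On unique sums in abelian groups.
\newblock {\em Combinatorica}, 44:269--298, 2024.

\bibitem[BCG20]{BCG20}
A.~Bhattacharyya, L.~S. Chandran, and S.~Ghoshal.
\newblock Combinatorial lower bounds for 3-query LDCs.
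\newblock In {\em Innovations in Theoretical Computer Science (ITCS)}, 2020. arXiv:1911.10698.

\bibitem[BLR98]{BLR98}
Y.~F. Bilu, V.~F. Lev, and I.~Z. Ruzsa.
\newblock Rectification principles in additive number theory.
\newblock {\em Discrete \& Computational Geometry}, 19:343--353, 1998.

\bibitem[BDS76]{BDS76}
J.~Browkin, B.~Divi\v{s}, and A.~Schinzel.
\newblock Addition of sequences in general fields.
\newblock {\em Monatshefte f\"ur Mathematik}, 82:261--268, 1976.

\bibitem[Gre]{Gre}
B.~Green.
\newblock 100 open problems.
\newblock Manuscript.

\bibitem[HY26]{HY26}
J.~Hou and K.~Yang.
\newblock A near-quadratic lower bound for sets with no unique sums.
\newblock Preprint, 2026. (Cited from memory.)

\bibitem[Str76]{Str76}
E.~G. Straus.
\newblock Differences of residues (mod $p$).
\newblock {\em Journal of Number Theory}, 8:40--42, 1976.

\end{thebibliography}

\end{document}
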